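\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\orb}{\operatorname{orb}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{A Short Proof of the Holy Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
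Möller and Scheithauer showed that cyclic orbifolding matches the generalised deep holes of positive rank of the Leech lattice vertex operator algebra with the strongly rational, holomorphic vertex operator algebras of central charge $24$ that have non-zero weight-$1$ space. We give a short proof of this theorem and of the dimension formula behind it. Summing the twisted trace functions against the division values of the Weierstrass function produces the rest term of the formula as a visibly non-negative sum. The same identity shows, without any classification, that a finite-order automorphism acting trivially on a semisimple weight-$1$ space is inner.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In 1982 Conway, Parker and Sloane found that the Leech lattice $\Lambda$ has $23$ classes of deep holes, one for each Niemeier lattice with roots, and that each of these lattices can be built from its hole \cite{CPS82,CS82}. Borcherds then explained the correspondence without enumerating either side \cite{Bor85}.

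The counterparts of the Niemeier lattices among vertex operator algebras are the strongly rational, holomorphic ones of central charge $24$. Their possible weight-$1$ Lie algebras were listed by Schellekens \cite{Sch93}. They are related by the cyclic orbifold construction $V\mapsto V^{\orb(g)}$ of \cite{EMS20a}, which applies to automorphisms $g$ of finite order $n>1$ and type~$0$ that satisfy the positivity condition. We call such automorphisms \emph{admissible}. After the special cases in \cite{Mon94,Moe16,EMS20b}, Möller and Scheithauer obtained the following formula (\cite{MS23}, Theorem~5.3 and Corollary~5.7).

\begin{thm*}[Theorem~\ref{thm:dim}]
For an admissible automorphism $g$ of order $n$ of a strongly rational, holomorphic vertex operator algebra $V$ of central charge $24$,
\[
\dim(V_1^{\orb(g)})=24+\sum_{m\mid n}c_n(m)\dim(V_1^{g^m})-R(g)\quad\text{with}\quad R(g)\geq0.
\]
Here the $c_n(m)$ solve the equations $\sum_{m\mid n}c_n(m)(d,m)=n/d$, $d\mid n$.
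\end{thm*}

They call $g$ a \emph{generalised deep hole} if $R(g)=0$ and $\rk(V_1^{\orb(g)})=\rk(V_1^g)$, and they count the identity as one. Their main result is the holy correspondence (\cite{MS23}, Theorem~6.6). Two automorphisms are \emph{algebraically conjugate} if they generate conjugate subgroups.

\begin{thm*}[Theorem~\ref{thm:main}]
Every strongly rational, holomorphic vertex operator algebra $V$ of central charge $24$ with $V_1\neq\{0\}$ is isomorphic to $V_\Lambda^{\orb(g)}$ for a generalised deep hole $g$ of $V_\Lambda$ with $\rk((V_\Lambda^g)_1)>0$. This sets up a bijection between the isomorphism classes of such $V$ and the algebraic conjugacy classes of such $g$.
\end{thm*}

Most of the work in \cite{MS23} goes into the rest term. An Eisenstein series for $\Gamma_0(n)$ is expanded at all cusps and lifted to the Weil representation. The coefficients of the lift are expressed by Ramanujan sums, and the resulting formulae for the powers of $g$ are combined. A prime-by-prime analysis, which is sketched there, then shows that $R(g)\geq0$ and that the vanishing of $R(g)$ is preserved by the inverse orbifold construction.

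We replace all of this by one short computation with the Weierstrass function (Proposition~\ref{prop:pairing}). Let $W^{(a,b)}$ be the irreducible $V^g$-modules, with indices read modulo $n$, and let $B_2$ be the second Bernoulli polynomial. The computation gives
\[
\dim(V_1^{\orb(g)})=24+6n\sum_{j=0}^{n-1}B_2(j/n)\dim(W_1^{(0,j)})
-12\sum_{\substack{a,b\in\Z\\ab<0}}|b|\dim(W^{(a,b)}_{1+ab/n}).
\]
The last sum is non-negative. The inverse orbifold construction exchanges $a$ and $b$, which does not affect whether it vanishes. The middle term is the one that occurs in Kac's very strange formula, and averaging over the generators of $\langle g\rangle$ turns it into the expression of \cite{MS23}.

The idea of applying the residue theorem to a form of weight~$2$ is taken from \cite{MS23}. The shape of our identity was suggested by Borcherds' formula for Weyl vectors (\cite{Bor98}, Theorem~10.4; see also \cite{Car12}), though we do not use that formula. The passage from the identity to the correspondence follows \cite{ELMS21} for surjectivity and \cite{MS23} for injectivity. In particular, the automorphism $\sigma_u$ defined by the Weyl vector comes from there. A different proof that $V^{\orb(\sigma_u)}\cong V_\Lambda$, by a case analysis involving the Conway group, is given in \cite{CLM22}.

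One step of the injectivity proof needs more care. The rank condition says that the inverse-orbifold automorphism is inner on $V_1$, but the proof requires it to be inner on $V$. We did not find an argument for this in \cite{MS23}. It follows from a later theorem of Betsumiya, Lam and Shimakura (\cite{BLS23}, Theorem~1.1; earlier cases are in \cite{LS20}), whose proof uses Schellekens' list and the automorphism groups of ten particular vertex operator algebras. We derive what is needed from the same identity (Proposition~\ref{prop:inner}). Thus no classification, table or computer calculation enters our proof. We do not revisit the explicit list of generalised deep holes in \cite{MS23} or the application of Deligne's bound given there.

\subsection*{Outline}
Section~\ref{sec:lie} treats Bernoulli sums and the very strange formula. Section~\ref{sec:voa} states the results on vertex operator algebras that we quote and proves two lemmas on twisted modules. Section~\ref{sec:mf} contains the basic identity. In Section~\ref{sec:dim} we deduce the dimension formula and the result on inner automorphisms, and in Section~\ref{sec:gdh} the correspondence.

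\subsection*{Notation}
All algebras are complex. We write $e(x)=\exp(2\pi\ii x)$ and $\Z_n=\Z/n\Z$, and $q=e(\tau)$ for $\tau$ in the upper half-plane. Euler's function is $\phi$, and $B_2(x)=x^2-x+1/6$. Semisimple Lie algebras are understood to be non-zero.

\section{Lie Algebras}\label{sec:lie}
This section evaluates, in two ways, the sum of Bernoulli values that appears in the dimension formula.

\subsection{Bernoulli Sums}
Let $g$ be a linear map with $g^n=\id$ on a finite-dimensional vector space $X$, and let $X_{(j)}$ be its eigenspace for $e(j/n)$. Put
\[
B(g):=6\sum_{j=0}^{n-1}B_2(j/n)\dim(X_{(j)}).
\]
This does not depend on the choice of $n$, and $B(\id)=\dim(X)$. For an automorphism of a vertex operator algebra, $B(g)$ always refers to the action on the weight-$1$ space. We shall use the elementary relation
\begin{equation}\label{eq:B2}
6\sum_{j=0}^{d-1}B_2(j/d)=1/d.
\end{equation}

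\begin{lem}\label{lem:average}
With $c_n(m)$ as in the introduction,
\[
\frac{n}{\phi(n)}\sum_{k\in\Z_n^*}B(g^k)=\sum_{m\mid n}c_n(m)\dim(X^{g^m}).
\]
\end{lem}
\begin{proof}
The characteristic polynomial of $\tilde g=\bigoplus_{k\in\Z_n^*}g^k$ is a product of cyclotomic polynomials, so it equals $\prod_{d\mid n}(x^d-1)^{b_d}$ with $b_d\in\Z$. By \eqref{eq:B2} we have $\sum_kB(g^k)=B(\tilde g)=\sum_db_d/d$. Counting the fixed vectors of $\tilde g^m$ gives $\phi(n)\dim(X^{g^m})=\sum_db_d(d,m)$. Now apply the equations defining $c_n(m)$.
\end{proof}

\subsection{Very Strange Formula}\label{sec:strange}
Let $\g$ be a semisimple Lie algebra and $\kappa\in\Q_{>0}$. Let $\langle\cdot,\cdot\rangle$ be the Killing form divided by $2\kappa$. We choose a Cartan subalgebra $\hh$, identify it with $\hh^*$ by this form, and choose positive roots. Let $\hh_\Q$ be the rational span of the roots and $\rho$ the Weyl vector, and set
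\[
u:=\rho/\kappa,\qquad
A:=\{x\in\hh_\Q\mid0\leq\langle\alpha,x\rangle\leq1\text{ for all roots }\alpha>0\}.
\]
Every element of $\hh_\Q$ can be moved into the alcove $A$ by the Weyl group and a translation in the coroot lattice. In a simple ideal with dual Coxeter number $h^\vee$, the long roots have squared norm $2\kappa/h^\vee$. Hence $\langle\alpha,u\rangle$ equals $1/h^\vee$ for a long simple root and $1-1/h^\vee$ for the highest root. In particular $u\in A$.

The following is formula (12.3.6) in \cite{Kac90} for inner automorphisms. We include the short proof.

\begin{prop}[Very Strange Formula]\label{prop:strange}
For $x\in A$,
\[
B(\exp(2\pi\ii\ad x))=12\kappa\,|x-u|^2.
\]
\end{prop}
\begin{proof}
The definition of the form gives $\sum_{\alpha>0}\langle\alpha,x\rangle^2=\kappa|x|^2$. Since $B_2(1-y)=B_2(y)$, the left-hand side is
\[
\dim(\hh)+12\sum_{\alpha>0}B_2(\langle\alpha,x\rangle)=\dim(\g)+12\kappa|x|^2-24\kappa\langle u,x\rangle.
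\]
The strange formula of Freudenthal and de~Vries says that $\dim(\g)=12\kappa|u|^2$.
\end{proof}

\section{Vertex Operator Algebras}\label{sec:voa}
Here we state the general results on orbifolds and weight-$1$ spaces on which the proof rests. We then study twisted modules of small conformal weight.

\subsection{Orbifold Construction}\label{sec:orb}
Let $V$ be a vertex operator algebra of central charge $c$ which is holomorphic and strongly rational (rational, $C_2$-cofinite, self-contragredient and of CFT-type). Then $V$ is simple, and the Lie algebra $V_1$ carries the non-degenerate, symmetric, invariant form given by $a_1b=\langle a,b\rangle\mathbf{1}$.

Let $g\in\Aut(V)$ have order $n$. There is exactly one irreducible $g$-twisted module $V(g)$ \cite{DLM00}. Its smallest $L_0$-eigenvalue $\Delta(g)$ is rational, and all others lie in $\Delta(g)+(1/n)\Z$. The \emph{positivity condition} requires $\Delta(g^i)>0$ whenever $g^i\neq\id$. Under this condition the following holds by \cite{EMS20a}, Section~5, in particular Theorem~5.13. For (O3) see also \cite{Moe16}, Theorem~4.9.6.

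\begin{enumerate}[label=(O\arabic*),leftmargin=*]
\item The number $n^2\Delta(g)$ is an integer. Its residue $t\in\{0,\ldots,n-1\}$ modulo $n$ is the \emph{type} of $g$. For $0\leq i<n$ there are decompositions $V(g^i)=\bigoplus_{j\in\Z_n}W^{(i,j)}$ into irreducible $V^g$-modules with the following properties. The map $g$ acts on $W^{(0,j)}$ as $e(j/n)$, the weights of $W^{(i,j)}$ lie in $ij/n+ti^2/n^2+\Z$, and the characters $\ch_W=\tr|_Wq^{L_0-c/24}$ are holomorphic in $\tau$ with
\[
\ch_{W^{(i,j)}}(-1/\tau)=\frac1n\sum_{k,l=0}^{n-1}e\Big(-\frac{il+jk}{n}-\frac{2tik}{n^2}\Big)\ch_{W^{(k,l)}}(\tau).
\]
\item Let $g$ be \emph{admissible}, i.e.\ suppose in addition that $t=0$ and $n>1$. Then the fusion product of the $W^{(i,j)}$ is addition in $\Z_n^2$, and $V^{\orb(g)}=\bigoplus_{i\in\Z_n}W^{(i,0)}$ is a $\Z_n$-graded, strongly rational, holomorphic vertex operator algebra of central charge $c$. Its structure as an extension of $V^g$ is unique up to isomorphism. For $k\in\Z_n^*$ the power $g^k$ is admissible, has the modules $W^{(ki,k^{-1}j)}$ and gives the same orbifold.
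\item For admissible $g$, the \emph{inverse-orbifold automorphism} $\zeta$ of $V^{\orb(g)}$ acts on $W^{(i,0)}$ as $e(i/n)$. It is admissible of order $n$, and its module with label $(i,j)$ is $W^{(j,i)}$. Applying the construction to $(V^{\orb(g)},\zeta)$ returns $(V,g)$.
\end{enumerate}

In (O2), $W^{(1,0)}$ is the part of $V(g)$ of integral weight, and the $W^{(i,0)}$ are its fusion powers. By the uniqueness statement, isomorphic pairs $(V,g)$ therefore give isomorphic pairs $(V^{\orb(g)},\zeta)$.

\subsection{Affine Structure}\label{sec:affine}
From now on $V$ denotes a strongly rational, holomorphic vertex operator algebra of central charge $24$. We quote the following results of Dong and Mason \cite{DM04a,DM04b,DM06}. The relation for $\kappa$ goes back to \cite{Sch93}.

\begin{thm}\label{thm:DM}
If $V_1\neq\{0\}$, then either $V\cong V_\Lambda$ or $V_1$ is semisimple. In the second case $V_1$ generates a tensor product of simple affine vertex operator algebras, one for each simple ideal $\g_i$, with levels $k_i\in\Z_{>0}$. This subalgebra has the same Virasoro vector as $V$, and for all $i$
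\[
h_i^\vee/k_i=\kappa:=(\dim(V_1)-24)/24.
\]
In particular $\dim(V_1)>24$ in this case.
\end{thm}

For the rest of this section let $V_1$ be semisimple. Its Killing form is $2\kappa\langle\cdot,\cdot\rangle$, so the notation of Section~\ref{sec:strange} applies. The $\hh$-weights of $V$ are integral. Hence
\[
T:=\{\sigma_x=\exp(2\pi\ii x_0)\mid x\in\hh_\Q\}
\]
is a group of automorphisms of finite order, and $\sigma_x=\id$ for $x$ in the coroot lattice. Inner automorphisms of $V_1$ extend to $V$. This has two consequences. Every element of $T$ is conjugate in $\Aut(V)$ to some $\sigma_x$ with $x\in A$, and the conjugacy class of $\sigma_u$ does not depend on the choice of $\hh$ and of the positive roots.

Let $z\in\Aut(V)$ have finite order and act trivially on $V_1$. Then $z$ commutes with $T$, and $V(z)$ is an untwisted module for the affine subalgebra. So it is a direct sum of integrable highest-weight modules \cite{FZ92}, and these are unitary (\cite{Kac90}, Theorem~11.7). By Proposition~11.4 and Corollary~12.8 in \cite{Kac90}, a non-zero vector in $V(z)$ of $\hh$-weight $\lambda$ and $L_0$-weight $s$ satisfies
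\begin{equation}\label{eq:casimir}
s\geq\Delta_\lambda:=\frac{\langle\lambda,\lambda+2\rho\rangle}{2(\kappa+1)},
\end{equation}
with equality for highest-weight vectors of the affine Lie algebra. Finally, for $x\in\hh_\Q$, Proposition~5.4 in \cite{Li96} realises $V(z\sigma_x)$ on the vector space $V(z)$, with Virasoro operators
\begin{equation}\label{eq:li}
L_k^x=L_k-x_k+\delta_{k,0}|x|^2/2.
\end{equation}

\subsection{Twisted Modules of Small Weight}
We keep $V$ and $z$ as above. The first lemma is a standard argument with vacuum-like vectors.

\begin{lem}\label{lem:pos}
Let $x\in\hh_\Q$. If $z\sigma_x\neq\id$, then $\Delta(z\sigma_x)>0$. Hence $z\sigma_x$ always satisfies the positivity condition.
\end{lem}
\begin{proof}
Let $w\neq0$ be a vector of lowest weight $\Delta$ in $V(z\sigma_x)$. By \eqref{eq:li} the operators $L^x_1$ and $L^x_{-1}$ are adjoint, so $\|L^x_{-1}w\|^2=2\Delta\|w\|^2$. Suppose $\Delta\leq0$. Then $L^x_{-1}w=0$.

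Let $v\in V$ be an eigenvector of $z\sigma_x$ with eigenvalue different from $1$. Its modes $v_k$ on the twisted module have $k\notin\Z$, and $L^x_{-1}v_kw=-kv_{k-1}w$. As $v_kw=0$ for large $k$, we get $v_kw=0$ for all $k$. By weak associativity, the vectors of $V$ all of whose modes annihilate $w$ form an ideal. It contains $v$ but not the vacuum, which contradicts the simplicity of $V$.

The second assertion follows because the powers of $z\sigma_x$ have the same form.
\end{proof}

The second lemma is used only in Section~\ref{sec:inner}.

\begin{lem}\label{lem:small}
If $\Delta(z)\leq1$, then $z\in T$.
\end{lem}
\begin{proof}
Assume $z\neq\id$. Let $w$ be a highest-weight vector in the top space of $V(z)$, of $\hh$-weight $\lambda$. Then $\Delta:=\Delta(z)=\Delta_\lambda$, so $\lambda\neq0$ by Lemma~\ref{lem:pos}. We shall show that $\Delta=|\lambda|^2/2$. Then $L_0^\lambda w=0$ by \eqref{eq:li}, and Lemma~\ref{lem:pos} gives $z\sigma_\lambda=\id$.

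We first turn $w$ into a vector of weight $1$ in a vertex operator algebra. By the four-square theorem there is $\beta\in E_8\otimes\Q=\Q^8$ with $|\beta|^2/2=1-\Delta$. Consider $U=V\otimes V_{E_8}$ and its automorphism $\varphi=z\otimes\exp(-2\pi\ii\beta_0)$. The twisted modules are
\[
U(\varphi^i)=V(z^i)\otimes V_{i\beta+E_8},
\]
so $\varphi$ satisfies the positivity condition by Lemma~\ref{lem:pos}. The vector $v=w\otimes e^\beta\in U(\varphi)$ has $L_0$-weight $1$. Hence $\varphi$ is admissible, and $v$ lies in the summand $W^{(1,0)}$ of $U^{\orb(\varphi)}$. It has weight $\mu=(\lambda,\beta)$ for the Cartan subalgebra $\mathfrak{t}=\hh\oplus(E_8\otimes\C)$ of $U_1$, which $\varphi$ fixes pointwise.

The vector $v_{-1}v\in W^{(2,0)}\subseteq U(\varphi^2)$ has $L_0$-weight $2$ and $\mathfrak{t}$-weight $2\mu$. By \eqref{eq:casimir}, a non-zero vector of $\mathfrak{t}$-weight $2\mu$ in $U(\varphi^2)$ has $L_0$-weight at least
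\[
\Delta_{2\lambda}+2|\beta|^2=2\Delta+\frac{|\lambda|^2}{\kappa+1}+4(1-\Delta)>2.
\]
Thus $v_{-1}v=0$.

By non-degeneracy there is $v'\in W_1^{(-1,0)}$ of $\mathfrak{t}$-weight $-\mu$ with $\langle v,v'\rangle=1$. The bracket $[v,v']\in U_1^\varphi$ has $\mathfrak{t}$-weight $0$, so it lies in $\mathfrak{t}$, and invariance of the form gives $[v,v']=\mu$. The commutator formula now yields
\[
0=v'_1v_{-1}v=[v',v]_0v+2\langle v,v'\rangle v=(2-|\mu|^2)v.
\]
So $|\lambda|^2=2-|\beta|^2=2\Delta$, as required.
\end{proof}

\section{Modular Forms}\label{sec:mf}
In this section we prove the identity from which both the dimension formula and the result on inner automorphisms follow.

\subsection{Division Values of the Weierstrass Function}
Let $\wp(w,\tau)$ be the Weierstrass function of the lattice $\Z\tau+\Z$, and let $E_2=1-24\sum_{a,b>0}bq^{ab}$. The classical expansion of $\wp$ (\cite{Sil94}, Theorem~I.6.2) reads
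\begin{equation}\label{eq:wp}
\frac{\wp(w,\tau)}{(2\pi\ii)^2}=\frac{E_2(\tau)}{12}+\sum_{m\in\Z}\frac{q^me(w)}{(1-q^me(w))^2}.
\end{equation}
Fix $n\geq1$. For non-zero $(i,k)\in\Z_n^2$ put
\[
\wp_{i,k}(\tau):=(2\pi\ii)^{-2}\wp((i\tau+k)/n,\tau),
\]
and put $\wp_{0,0}:=0$. These functions are holomorphic on the upper half-plane. Since $\wp$ is homogeneous of degree $-2$,
\begin{equation}\label{eq:wptrans}
\wp_{i,k}(\tau+1)=\wp_{i,i+k}(\tau),\qquad\wp_{i,k}(-1/\tau)=\tau^2\wp_{k,-i}(\tau).
\end{equation}

\begin{lem}\label{lem:wp}
For all $(i,k)\in\Z_n^2$,
\[
\wp_{i,k}=\frac{E_2}{12}-\delta_{i,0}\frac n2\sum_{j=0}^{n-1}B_2(j/n)e(-jk/n)
+\sum_{\substack{a,b\in\Z,\ ab<0\\a\equiv i\bmod n}}|b|\,e(-bk/n)\,q^{-ab/n}.
\]
\end{lem}
\begin{proof}
For $(i,k)=(0,0)$ the right-hand side is $E_2/12-1/12+(1-E_2)/12=0$ by \eqref{eq:B2}.

Otherwise the terms of the sum in \eqref{eq:wp} are $y/(1-y)^2$ with $y=e(k/n)q^{a/n}$ and $a\equiv i\bmod n$. This expression is invariant under $y\mapsto y^{-1}$. So for $a\neq0$ it equals the sum of $|b|y^{-b}$ over all $b$ with $ab<0$.

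The term with $a=0$ occurs only if $i=0$. It equals $1/(\xi-2+\xi^{-1})$ with $\xi=e(-k/n)\neq1$. Extend $j\mapsto B_2(j/n)$ from $0\leq j<n$ to a function on $\Z_n$. Its second difference is $2/n^2-(2/n)\delta_{j,0}$. Therefore
\[
(\xi-2+\xi^{-1})\sum_{j=0}^{n-1}B_2(j/n)\xi^j=-2/n,
\]
which gives the middle term.
\end{proof}

\subsection{Pairing with Characters}
We isolate the properties of the modules $W^{(i,j)}$ that the argument uses.

\begin{defi}
A \emph{system of level $n$} is a family $W$ of vector spaces $W^{(i,j)}=\bigoplus_sW_s^{(i,j)}$, $i,j\in\Z_n$, graded by $s\in(1/n)\Z_{\geq0}$ with finite-dimensional pieces, such that the series $f_{i,j}=\sum_s\dim(W_s^{(i,j)})q^{s-1}$ converge on the upper half-plane and satisfy
\begin{equation}\label{eq:weil}
\begin{aligned}
f_{i,j}(\tau+1)&=e(ij/n)f_{i,j}(\tau),\\
f_{i,j}(-1/\tau)&=\frac1n\sum_{k,l\in\Z_n}e(-(il+jk)/n)f_{k,l}(\tau).
\end{aligned}
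\end{equation}
\end{defi}

In terms of the trace functions $Z_{i,k}:=\sum_{j\in\Z_n}e(jk/n)f_{i,j}$, the equations \eqref{eq:weil} are equivalent to
\begin{equation}\label{eq:Z}
Z_{i,k}(\tau+1)=Z_{i,i+k}(\tau),\qquad Z_{i,k}(-1/\tau)=Z_{k,-i}(\tau).
\end{equation}
For a system $W$ we set
\begin{gather*}
N_s(W):=\sum_{i\in\Z_n}\dim(W_s^{(i,0)}),\qquad
B(W):=6\sum_{j=0}^{n-1}B_2(j/n)\dim(W_1^{(0,j)}),\\
S(W):=12\sum_{\substack{a,b\in\Z\\ab<0}}|b|\dim(W^{(a,b)}_{1+ab/n}).
\end{gather*}
The last sum is finite, since only terms with $|ab|\leq n$ contribute.

\begin{prop}\label{prop:pairing}
Every system $W$ of level $n$ satisfies
\[
N_1(W)+S(W)=24N_0(W)+nB(W).
\]
\end{prop}
\begin{proof}
By \eqref{eq:wptrans} and \eqref{eq:Z}, the function
\[
G=\frac{12}{n}\sum_{i,k\in\Z_n}\wp_{i,k}Z_{i,k}
\]
is a modular form of weight $2$ for $\operatorname{SL}_2(\Z)$ whose only possible pole is at the cusp. The residue theorem, applied to $G\,d\tau$, shows that its constant term is zero. We insert Lemma~\ref{lem:wp} and sum over $k$, using $\sum_ke(-bk/n)Z_{i,k}=nf_{i,b}$. This gives
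\[
G=E_2\sum_{i\in\Z_n}f_{i,0}-6n\sum_{j=0}^{n-1}B_2(j/n)f_{0,j}+12\sum_{ab<0}|b|\,q^{-ab/n}f_{a,b}.
\]
The constant terms of the three summands are $N_1(W)-24N_0(W)$, $-nB(W)$ and $S(W)$.
\end{proof}

\section{Dimension Formulae}\label{sec:dim}
We apply Proposition~\ref{prop:pairing} first to admissible automorphisms and then to automorphisms that act trivially on $V_1$.

\subsection{Dimension Formula}
Let $g\in\Aut(V)$ be admissible of order $n$. By (O1) its modules form a system $W$ of level $n$, and we put $S(g):=S(W)\geq0$.

\begin{thm}[Dimension Formula]\label{thm:dim}
For admissible $g\in\Aut(V)$ of order $n$,
\begin{equation}\label{eq:dim}
\dim(V_1^{\orb(g)})=24+nB(g)-S(g).
\end{equation}
Consequently
\[
\dim(V_1^{\orb(g)})=24+\sum_{m\mid n}c_n(m)\dim(V_1^{g^m})-R(g),\qquad
R(g):=\frac1{\phi(n)}\sum_{k\in\Z_n^*}S(g^k)\geq0.
\]
Moreover, if $\zeta$ is the inverse-orbifold automorphism, then $S(g)=0$ if and only if $S(\zeta)=0$.
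\end{thm}
\begin{proof}
We have $N_s(W)=\dim(V_s^{\orb(g)})$, so $N_0(W)=1$, and $B(W)=B(g)$. Thus \eqref{eq:dim} is Proposition~\ref{prop:pairing}. Its left-hand side is the same for all generators of $\langle g\rangle$. Averaging over them and using Lemma~\ref{lem:average} gives the second formula. By (O3), the sum $S(\zeta)$ arises from $S(g)$ by replacing the coefficient $|b|$ with $|a|$. Both coefficients are positive, which proves the last assertion.
\end{proof}

The second formula determines $R(g)$, so this is the rest term of \cite{MS23}.

\subsection{Inner Automorphisms}\label{sec:inner}
An automorphism acting trivially on $V_1$ need not have type $0$. It still gives a system, by the usual induction from an isotropic subgroup.

\begin{lem}\label{lem:type}
Let $z\in\Aut(V)$ have order $m$ and satisfy the positivity condition. Then there is a system $X$ of level $n=m^2$ with $X^{(0,0)}=V^z$ and $\bigoplus_{b\in\Z_n}X^{(a,b)}\cong V(z^a)$ for all $a\in\Z_n$.
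\end{lem}
\begin{proof}
Let $t$ be the type of $z$ and $W^{(i,j)}$ its modules. Equip $\Z_n^2$ with the quadratic form $ab/n\bmod1$. The subgroup $I$ generated by $(m,-tm)$ is isotropic of order $m$, and $I^\perp=\{(a,b)\mid b\equiv ta\bmod m\}$. The elements
\[
\gamma_{i,j}=(i,ti+mj),\qquad0\leq i<m,\quad j\in\Z_m,
\]
represent $I^\perp/I$. The quadratic form takes the value $ij/m+ti^2/m^2$ on $\gamma_{i,j}$, and the inner product of $\gamma_{i,j}$ and $\gamma_{k,l}$ is $(il+jk)/m+2tik/m^2$.

Put $X^\gamma=W^{(i,j)}$ for $\gamma\in\gamma_{i,j}+I$ and $X^\gamma=\{0\}$ for $\gamma\notin I^\perp$. The first equation in \eqref{eq:weil} follows from (O1). In the second, summation over the cosets of $I$ gives $0$ if $\gamma\notin I^\perp$. Otherwise it gives a factor $m$, and the equation becomes the one in (O1). For fixed $a$, each $W^{(i,j)}$ with $i\equiv a\bmod m$ occurs exactly once among the $X^{(a,b)}$.
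\end{proof}

\begin{prop}\label{prop:inner}
Suppose that $V_1$ is semisimple. Then every automorphism of $V$ of finite order that fixes $\hh$ pointwise lies in $T$.
\end{prop}
\begin{proof}
Such an automorphism acts on the simple root spaces by roots of unity, so it agrees on $V_1$ with an element of $T$. It also commutes with $T$. It therefore suffices to treat an automorphism $z$ of finite order that is trivial on $V_1$.

Let $d$ be the least positive integer with $z^d\in T$. By Lemma~\ref{lem:pos} we may form the system $X$ of Lemma~\ref{lem:type}, whose level $n$ is divisible by $d$. For $a,b\in\Z_{n/d}$ put
\[
Y^{(a,b)}:=\bigoplus_{\substack{b'\in\Z_n\\b'\equiv b\bmod n/d}}X^{(da,b')}.
\]
The trace functions of $Y$ are the trace functions $Z_{di,dk}$ of $X$. They satisfy \eqref{eq:Z}, so $Y$ is a system of level $n/d$. Since $V_1\subseteq X^{(0,0)}$, we have $B(X)=B(Y)=\dim(V_1)$. By Lemma~\ref{lem:pos} every $V(z^a)_0$ has dimension at most $1$, so $N_0(Y)\leq n/d$.

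If $d\nmid a$, then $z^a\notin T$, and $\Delta(z^a)>1$ by Lemma~\ref{lem:small}. Hence only the spaces $X^{(da,b)}$ contribute to $N_1(X)$ and $S(X)$. The inclusions
\[
X^{(da,b)}_{1+dab/n}\subseteq Y^{(a,b)}_{1+ab/(n/d)}
\]
show that $N_1(X)\leq N_1(Y)$ and $S(X)\leq S(Y)$. Applying Proposition~\ref{prop:pairing} to both systems we obtain
\[
n\dim(V_1)\leq N_1(X)+S(X)\leq N_1(Y)+S(Y)\leq\frac nd\,(24+\dim(V_1)).
\]
As $\dim(V_1)>24$, this forces $d=1$.
\end{proof}

\section{Generalised Deep Holes}\label{sec:gdh}
We now characterise extremality by the inverse-orbifold automorphism and prove the correspondence.

\subsection{Extremal Automorphisms}
The following notions were introduced in \cite{MS23}.

\begin{defi}
An admissible $g\in\Aut(V)$ is \emph{extremal} if $R(g)=0$. The \emph{generalised deep holes} of $V$ are the identity and the extremal automorphisms $g$ with $\rk(V_1^{\orb(g)})=\rk(V_1^g)$.
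\end{defi}

By (O2) and Theorem~\ref{thm:dim}, these properties and the isomorphism class of $V^{\orb(g)}$ depend only on the algebraic conjugacy class of $g$. We set $V^{\orb(\id)}=V$.

\begin{prop}\label{prop:extremal}
An admissible $g\in\Aut(V_\Lambda)$ is extremal if and only if its inverse-orbifold automorphism $\zeta$ satisfies $B(\zeta)=0$.
\end{prop}
\begin{proof}
The weights of the abelian Lie algebra $(V_\Lambda)_1=\Lambda\otimes\C$ on $V_\Lambda$ form the lattice $\Lambda$, and $g$ permutes them. So the characteristic polynomial of $g$ on $(V_\Lambda)_1$ is rational, and $B(g^k)=B(g)$ for all $k$ prime to the order $n$ of $g$. By \eqref{eq:dim} also $S(g^k)=S(g)$, whence $R(g)=S(g)$. This vanishes exactly when $S(\zeta)$ does. Finally, \eqref{eq:dim} for $\zeta$ reads $24=24+nB(\zeta)-S(\zeta)$.
\end{proof}

\subsection{The Correspondence}
We can now prove the main theorem.

\begin{thm}[Holy Correspondence]\label{thm:main}
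The assignment $g\mapsto V_\Lambda^{\orb(g)}$ maps the algebraic conjugacy classes of generalised deep holes of $V_\Lambda$ with $\rk((V_\Lambda^g)_1)>0$ bijectively onto the isomorphism classes of strongly rational, holomorphic vertex operator algebras of central charge $24$ with non-zero weight-$1$ space.
\end{thm}
\begin{proof}
The map has the stated target because $(V_\Lambda^g)_1\subseteq(V_\Lambda^{\orb(g)})_1$.

\emph{The Leech lattice.} The identity is mapped to $V_\Lambda$. Suppose that a generalised deep hole $g$ of order $n>1$ is also mapped to $V_\Lambda$. By the rank condition $g$ is trivial on $(V_\Lambda)_1$, so $B(g)=24$. Extremality gives $S(g)=0$, and \eqref{eq:dim} becomes $24=24+24n$, which is absurd. By Theorem~\ref{thm:DM} it remains to show that each $V$ with semisimple $V_1$ comes from exactly one class.

\emph{Existence.} Let $n$ be the order of $\sigma_u\in\Aut(V)$. This automorphism acts as $e(1/h_1^\vee)$ on the root space of a long simple root of $\g_1$. So $n$ is a multiple of $h_1^\vee=k_1\kappa$. In particular $n>1$ and $n/\kappa\in\Z$. The strange formula gives
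\[
|u|^2/2=\dim(V_1)/(24\kappa)=1+1/\kappa.
\]
Since the eigenvalues of $u_0$ lie in $(1/n)\Z$, so do the weights of $V(\sigma_u)$, by \eqref{eq:li}. Together with Lemma~\ref{lem:pos} this shows that $\sigma_u$ is admissible.

By Proposition~\ref{prop:strange} we have $B(\sigma_u)=0$, so \eqref{eq:dim} gives $\dim(V_1^{\orb(\sigma_u)})\leq24$. This space contains $\hh\neq\{0\}$, and Theorem~\ref{thm:DM} implies $V^{\orb(\sigma_u)}\cong V_\Lambda$. Let $g\in\Aut(V_\Lambda)$ be the inverse-orbifold automorphism of $\sigma_u$. By (O3) we have $V_\Lambda^{\orb(g)}\cong V$, and $g$ is extremal by Proposition~\ref{prop:extremal}. The Lie algebra $(V_\Lambda^g)_1=V_1^{\sigma_u}$ is abelian and contains $\hh$, so it equals $\hh$. Hence $g$ is a generalised deep hole with $\rk((V_\Lambda^g)_1)>0$.

\emph{Uniqueness.} Let $g$ be any generalised deep hole with $V_\Lambda^{\orb(g)}\cong V$, and view its inverse-orbifold automorphism $\zeta$ as an element of $\Aut(V)$. The Lie algebra $V_1^\zeta=(V_\Lambda^g)_1$ is abelian, and its dimension is $\rk(V_1)$ by the rank condition. As the fixed-point subalgebra of an automorphism of finite order, it is closed under Jordan decomposition, and the Killing form of $V_1$ is non-degenerate on it. A nilpotent element of $V_1^\zeta$ is orthogonal to its centraliser, hence to $V_1^\zeta$, and so vanishes. Thus $V_1^\zeta$ is a Cartan subalgebra of $V_1$, which we take as $\hh$.

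By Proposition~\ref{prop:inner} we have $\zeta\in T$. So $\zeta$ is conjugate in $\Aut(V)$ to $\sigma_x$ for some $x\in A$. Propositions \ref{prop:extremal} and~\ref{prop:strange} give
\[
0=B(\zeta)=12\kappa\,|x-u|^2,
\]
and therefore $x=u$. The pair $(V,\zeta)$ is thus isomorphic to $(V,\sigma_u)$. By (O3), the pair $(V_\Lambda,g)$ is isomorphic to the one obtained from $(V,\sigma_u)$ by the orbifold construction. Hence $V$ determines $g$ up to conjugacy in $\Aut(V_\Lambda)$.
\end{proof}

\end{document}
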